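\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\zb}{{\bar z}}
\newcommand{\dd}{\,dx\,dy}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gauss map of minimal surfaces of finite index in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete oriented minimal surface in $\R^3$ has finite Morse index exactly when its total curvature is finite. We prove the corresponding statement in $\R^4$, with holomorphic curves as the only exceptions, for surfaces of finite topology, for properly immersed surfaces of finite genus, and for surfaces of any topology with zero flux. We also show that a properly immersed non-holomorphic oriented minimal surface of index $\iota$ has at most $4\iota$ ends, whatever its genus. The proofs use the Gauss map to write the second variation in terms of line bundles on the oriented Grassmannian.
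\end{abstract}

\maketitle

\section{Introduction}

The \emph{Morse index} of a minimal submanifold is the largest dimension of a space of compactly supported normal fields on which the second variation of area is negative definite. For complete oriented surfaces in $\R^3$, a theorem of Fischer-Colbrie~\cite{FC} and Gulliver--Lawson~\cite{Gu,GL} says that the index is finite if and only if the total curvature is finite. The two quantities are linked by the Gauss map $\nu$, because the Jacobi operator is $\Delta+|d\nu|^2$. When the index is finite, this scalar operator has a positive solution outside a compact set, and that solution controls the conformal type of the surface.

In $\R^4$ the statement has to be changed. Every holomorphic curve in $\CC^2$ minimizes area, and the graph of $e^z$ has infinite total curvature. The proof does not carry over either, since the Jacobi operator is now a system. The natural question is whether holomorphic curves are the only exceptions. We show that they are for several large classes of surfaces, with no assumption on conformal type or area growth.

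To state the results, let $F:\Si\to\R^4$ be a minimal immersion of a connected oriented surface without boundary, with second fundamental form $\A$ and area element $d\mu$. We call $F$ \emph{holomorphic} if it is holomorphic for some constant orthogonal complex structure on $\R^4$. It has \emph{finite total curvature} if $\int|\A|^2d\mu<\infty$. It has \emph{zero flux} if $\int_\gamma *dF=0$ for every closed curve $\gamma$, that is, if the conjugate surface is single-valued. An end of $\Si$ is \emph{bounded} if $F$ is bounded on some neighborhood of it, and \emph{unbounded} otherwise.

\begin{thm}\label{t:main}
Let $F:\Si\to\R^4$ be a complete connected oriented minimal immersion. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Si$ has finite genus and at most countably many bounded ends;
\item[(b)] $F$ has zero flux.
\end{enumerate}
Then $F$ has finite index if and only if it is holomorphic or has finite total curvature.
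\end{thm}

Condition (a) holds for every surface of finite topology and for every properly immersed surface of finite genus. The theorem rests on the next result, which needs neither (a) nor (b).

\begin{thm}\label{t:ends}
Let $F:\Si\to\R^4$ be a complete connected oriented minimal immersion which is not holomorphic and has finite index $\iota$.
\begin{enumerate}
\item[(i)] $\Si$ has at most $4\iota$ unbounded ends. In particular, if $F$ is proper then $\Si$ has at most $4\iota$ ends.
\item[(ii)] Every annular end is conformally a punctured disc and has finite total curvature.
\item[(iii)] If $F$ has finite total curvature and its ends have multiplicities $m_1,\dots,m_n$, then
\[ \sum_{j=1}^n(m_j+1)\le 4\iota. \]
\end{enumerate}
\end{thm}

\begin{rem}
Equality holds in (iii) for the catenoid and for Enneper's surface in $\R^3\subset\R^4$, which have index one. We expect Theorem~\ref{t:main} to hold without (a) or (b), but we do not prove this. A counterexample would have nonzero flux, and either infinite genus or uncountably many bounded ends.
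\end{rem}

Finite total curvature implies finite index in every codimension, by Nayatani~\cite{Na}; see also Ejiri--Micallef~\cite{EM}. In the other direction, the closest earlier result is Micallef's theorem~\cite{Mi} that a complete oriented parabolic stable minimal surface in $\R^4$ is holomorphic. Versions in higher codimension, under further hypotheses, are due to Fraser--Schoen~\cite{FS}, Cheng--Karigiannis--Madnick~\cite{CKM}, Sagman--Thalmaier~\cite{ST} and C.~Li--Y.~Wang~\cite{LWa}. Colding--Minicozzi~\cite{CM} obtain the parabolicity from a height bound. These holomorphicity theorems concern index zero and surfaces of parabolic type. In Theorem~\ref{t:main} the index is any finite number, and in the non-holomorphic case parabolicity is part of the conclusion. Theorem~\ref{t:ends} is a codimension two counterpart of the finiteness of ends proved for hypersurfaces by P.~Li--J.~Wang~\cite{LW}, and of the bound on the ends in Chodosh--Maximo~\cite{ChM}.

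We rely on some geometry that also underlies Song's theorem~\cite{So} on the Gauss map of the skew mean curvature flow. In codimension two the rotation $J$ of the normal planes is parallel and is pulled back from the Grassmannian, and the second fundamental form is the differential of the Gauss map. In Section~\ref{s:G} we use this to write the second variation in terms of two holomorphic line bundles $L_1$ and $L_2$. We then find normal variations, built from a section of $L_1$ and a matrix-valued function $Y$, whose curvature terms cancel. For constant $Y$ this extends Micallef's averaging over constant vectors. The main point is that $Y$ may also be an affine function of the position vector. In Section~\ref{s:index} we show that finite index produces square integrable meromorphic sections of $L_1$, whose poles can be cancelled by zeros of $Y$. This bounds the number of zeros of $Y$, and the theorems are deduced in Section~\ref{s:proof}.

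\section{The Grassmannian $G(2,2)$ and the second variation}\label{s:G}

\subsection{A matrix model of the Grassmannian}

We identify $\R^4$ with the division algebra of quaternions
\[ \mathbb{H}=\left\{\begin{pmatrix}\xi_1&-\bar\xi_2\\ \xi_2&\bar\xi_1\end{pmatrix}:\xi_1,\xi_2\in\CC\right\}\subset M_2(\CC),\qquad |M|^2=\tr(M^*M). \]
Then $\R^4\otimes\CC=M_2(\CC)$, and $M^*M=\frac12|M|^2I$ for $M\in\mathbb H$. For a column vector $\xi\in\CC^2$ put $\hat\xi=(-\bar\xi_2,\bar\xi_1)^t$. This vector is orthogonal to $\xi$ and has the same length. The conjugation of $\R^4\otimes\CC$ sends $\xi\eta^t$ to $\hat\xi\hat\eta^t$, and the complexified quadratic form is $2\det$.

An oriented plane with oriented orthonormal basis $e_1,e_2$ is determined by the isotropic line through $e_1-ie_2$. The nonzero isotropic vectors are the rank one matrices $\al\be^t$. This gives the classical identification $G(2,2)=\CP^1\times\CP^1$, see~\cite{HO}. At the point $([\al],[\be])$ the matrices
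\begin{equation}\label{e:basis}
\al\be^t,\qquad \hat\al\hat\be^t,\qquad \al\hat\be^t,\qquad \hat\al\be^t
\end{equation}
are mutually orthogonal and have length $|\al||\be|$. The first two span the complexified plane. The last two span the eigenlines of $J$ in its orthogonal complement.

\subsection{The Gauss map and two line bundles}

Let $F:\Si\to\R^4$ be a connected oriented minimal immersion and let $z=x+iy$ be a local conformal coordinate. Since $F_z$ is holomorphic, isotropic and nonzero, we can write locally
\begin{equation}\label{e:Fz}
F_z=\al\be^t,\qquad F_\zb=\hat\al\hat\be^t,
\end{equation}
where $\al,\be$ are holomorphic and nowhere zero. The Gauss map is $\rho=([\al],[\be])$. We set
\[ a=|\al|,\qquad b=|\be|,\qquad W_1=\det(\al,\al_z),\qquad W_2=\det(\be,\be_z). \]
The induced metric is $2a^2b^2|dz|^2$. Expanding $\al_z$ in the basis $\al,\hat\al$ gives
\begin{equation}\label{e:der}
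\al_z=(\log a^2)_z\,\al+\frac{W_1}{a^2}\hat\al,\qquad
\Big(\frac{\al}{a^2}\Big)_z=\frac{W_1}{a^4}\hat\al,\qquad
\Big(\frac{\hat\al}{a^2}\Big)_\zb=-\frac{\overline{W_1}}{a^4}\al,
\end{equation}
and the same formulas hold for $\be$. The identification of $d\rho$ with $\A$ takes the form
\begin{equation}\label{e:A}
F_{zz}^\bot=W_1\frac{\hat\al\be^t}{a^2}+W_2\frac{\al\hat\be^t}{b^2},\qquad
|\A|^2d\mu=4\Big(\frac{|W_1|^2}{a^4}+\frac{|W_2|^2}{b^4}\Big)\dd .
\end{equation}
If $W_1\equiv0$ or $W_2\equiv0$, then $F_z$ stays in a fixed maximal isotropic subspace, so $F$ is holomorphic. Hence for a non-holomorphic $F$ the set
\[ \Z=\{W_1W_2=0\} \]
is closed and discrete.

Let $L_1$ and $L_2$ be the pull-backs of $\mathcal O(1)$ by $[\al]$ and $[\be]$. A section $v$ of $L_1$ is locally a function which is rescaled in the same way as $\al$ when the choices in (\ref{e:Fz}) are changed. A section $u$ of $L_2$ is rescaled like $\be$. Their pointwise norms are
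\[ \|v\|=|v|/a,\qquad \|u\|=|u|/b. \]
By (\ref{e:Fz}), $L_1\otimes L_2$ is the canonical bundle, and the $1$-form $uv\,dz$ has length $\|u\|\|v\|$.

Transposition is an isometry of $\R^4$ which exchanges $\al$ and $\be$. Every statement below therefore remains true with $L_1$ and $L_2$ exchanged.

\subsection{The second variation}

Put $N=L_1\otimes L_2^{-1}$. By (\ref{e:basis}), a section of the complexified normal bundle can be written uniquely as
\[ s=f\,\frac{\al\hat\be^t}{b^2}+h\,\frac{\hat\al\be^t}{a^2}, \]
where $f$ is a section of $N^{-1}$ and $h$ is a section of $N$. We write $s=(f,h)$. Let
\[ Q(s)=\frac14\int_\Si\big(|(ds)^\bot|^2-|(ds)^\top|^2\big)d\mu \]
be one quarter of the Hermitian extension of the second variation. Its index over $\CC$ equals the index of $F$. By approximation, the index is unchanged if we allow compactly supported Lipschitz sections. The next formula is Micallef's complexified second variation~\cite{Mi}, written in our frame.

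\begin{lem}\label{l:Q}
For compactly supported $s=(f,h)$,
\begin{equation}\label{e:Q}
Q(s)=\int_\Si\Big(\frac{a^2}{b^2}|f_\zb|^2+\frac{b^2}{a^2}|h_\zb|^2-\frac{|fW_1+hW_2|^2}{a^2b^2}\Big)\dd .
\end{equation}
\end{lem}
\begin{proof}
By conformal invariance,
\[ Q(s)=\frac12\int\big(|s_z^\bot|^2+|s_\zb^\bot|^2-|s_z^\top|^2-|s_\zb^\top|^2\big)\dd . \]
Stokes' theorem gives $\int|s_z|^2\dd=\int|s_\zb|^2\dd$, so $Q(s)=\int(|s_\zb^\bot|^2-|s_z^\top|^2)\dd$. From (\ref{e:der}) we get
\[ s_\zb^\bot=f_\zb\frac{\al\hat\be^t}{b^2}+h_\zb\frac{\hat\al\be^t}{a^2},\qquad
s_z^\top=(fW_1+hW_2)\frac{\hat\al\hat\be^t}{a^2b^2}, \]
and (\ref{e:Q}) follows.
\end{proof}

We will use variations in pairs. For a section $h=(h_1,h_2)^t$ of $N\otimes\CC^2$ define
\[ e(h)=\frac{b^2}{a^2}|h_\zb|^2-\frac{|W_2|^2}{a^2b^2}|h|^2 . \]
The density $e(h)\dd$ is globally defined. If $h$ has compact support, its integral is $Q((0,h_1))+Q((0,h_2))$.

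\subsection{Multipliers}

A \emph{multiplier} is a smooth map $Y:\Si\to M_2(\CC)$ such that $Y^*Y=\lambda^2I$ for some function $\lambda\ge0$. We say that $Y$ is \emph{exact} at a point if
\begin{equation}\label{e:exact}
Y_\zb\,\bar\be=0
\end{equation}
there. For quaternion-valued $Y$, this is the equation of a quaternionic holomorphic function in the sense of Pedit--Pinkall~\cite{PP}. Two kinds of multipliers are exact everywhere:
\begin{itemize}
\item $Y=\phi I$, where $\phi$ is a holomorphic function;
\item $Y=M_1F+M_2$, where $M_1,M_2\in\mathbb H$ are constant.
\end{itemize}
The second is exact because $F_\zb\bar\be=\hat\al\,(\hat\be^t\bar\be)=0$.

\begin{lem}\label{l:cancel}
Let $Y$ be a multiplier and $v$ a section of $L_1$, and consider the section $h=v\,Y\bar\be/b^2$ of $N\otimes\CC^2$. Where $Y$ is exact,
\begin{equation}\label{e:cancel}
e(h)=\lambda^2\frac{|v_\zb|^2}{a^2}.
\end{equation}
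Where $v$ is holomorphic,
\begin{equation}\label{e:error}
e(h)\le\|v\|^2\Big(2\lambda\frac{|W_2|}{b^2}|Y_\zb|+|Y_\zb|^2\Big).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{e:der}),
\[ h_\zb=v_\zb\frac{Y\bar\be}{b^2}+v\overline{W_2}\,\frac{Y\overline{\hat\be}}{b^4}+v\frac{Y_\zb\bar\be}{b^2}. \]
The vectors $Y\bar\be$ and $Y\overline{\hat\be}$ are orthogonal, and both have length $\lambda b$. The square of the middle term contributes
\[ \frac{b^2}{a^2}\cdot\frac{\lambda^2|v|^2|W_2|^2}{b^6}=\frac{|W_2|^2}{a^2b^2}|h|^2 \]
to $e(h)$, which cancels the negative term. If the last term of $h_\zb$ vanishes we obtain (\ref{e:cancel}). If the first term vanishes, the Cauchy--Schwarz inequality gives (\ref{e:error}).
\end{proof}

\section{Surfaces of finite index}\label{s:index}

Until Section~\ref{s:proof} we assume that $F$ is complete, is not holomorphic, and has finite index $\iota$. Let $r$ be the intrinsic distance from a fixed point and $B_R=\{r<R\}$. We fix Lipschitz functions $\chi_R$ with $\chi_R=1$ on $B_R$, $\chi_R=0$ outside $B_{2R}$, and $|d\chi_R|\le1/R$. By completeness they have compact support.

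\subsection{A coercivity estimate}

The mixed term in (\ref{e:Q}) couples the two eigenbundles of $J$. It is nondegenerate away from $\Z$, and this gives the following estimate.

\begin{lem}\label{l:coercive}
There is a linear map $\Lambda$ from locally Lipschitz sections of $N\otimes\CC^2$ to $\CC^{2\iota}$, depending only on the restriction of a section to a fixed compact set, with the following properties. For every compactly supported Lipschitz $h$,
\[ \E(h):=\int_\Si e(h)\dd+2|\Lambda h|^2\ge0. \]
For every compact $S\subset\Si\setminus\Z$ there is a constant $C_S$ such that
\begin{equation}\label{e:coercive}
\Big|\int_\Si\psi\cdot h\dd\Big|\le C_S\|\psi\|_{C^1}\,\E(h)^{1/2}
\end{equation}
for all such $h$ and all smooth densities $\psi\dd$ supported in $S$ with values in the dual of $N\otimes\CC^2$.
\end{lem}
\begin{proof}
Choose smooth compactly supported normal fields $\varphi_1,\dots,\varphi_\iota$ with $Q(\varphi_j,\varphi_k)=-\delta_{jk}$, and let $\ell(s)=(Q(s,\varphi_j))_j\in\CC^\iota$. For compactly supported $s$, the field $s'=s+\sum_j\ell_j(s)\varphi_j$ is $Q$-orthogonal to every $\varphi_j$. By the definition of the index, $Q$ is nonnegative on the space of such fields. Moreover
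\[ Q(s,t)=Q(s',t')-\langle\ell(s),\ell(t)\rangle. \]
Thus $[s]^2:=Q(s)+2|\ell(s)|^2=Q(s')+|\ell(s)|^2$ is nonnegative, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
|Q(s,t)|\le[s]\,[t].
\end{equation}
Put $s_i=(0,h_i)$ and $\Lambda h=(\ell(s_1),\ell(s_2))$. Then $\E(h)=[s_1]^2+[s_2]^2$.

By (\ref{e:Q}), for $t_i=(f_i,0)$ we have
\[ Q(s_i,t_i)=-\int_\Si h_i\,\frac{W_2\,\overline{f_iW_1}}{a^2b^2}\dd . \]
Since $W_1W_2\ne0$ on $S$, the equation $-W_2\overline{f_iW_1}=a^2b^2\psi_i$ defines a smooth section $f_i$ supported in $S$, and $[t_i]\le C\|\psi\|_{C^1}$. Now (\ref{e:coercive}) follows from (\ref{e:CS}).
\end{proof}

\subsection{Square integrable meromorphic sections}

We turn (\ref{e:coercive}) into an existence statement by the duality argument of H\"ormander~\cite{Ho}. This method was applied to stable surfaces in four-manifolds of positive isotropic curvature by M.~Li~\cite{LiM}.

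\begin{lem}\label{l:sections}
Let $p_1,\dots,p_n\in\Si$ be distinct. Consider the meromorphic sections of $L_1$ which have at most simple poles at these points, have no other poles, and are square integrable outside a compact set. They form a space of dimension at least $n-2\iota$. The same holds for $L_2$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $L_2$. Take disjoint discs around the points $p_j$. On the $j$-th disc choose a meromorphic section $\sigma_j$ of $L_2$ whose only pole is a simple pole at $p_j$. Choose also a cutoff function $\eta_j$ supported in the disc, equal to $1$ near $p_j$, with $d\eta_j$ supported away from $\Z$. Put $\psi_j=\sigma_j(\eta_j)_\zb$.

For a smooth compactly supported section $\omega$ of $L_1$, let $h_\omega=\omega\bar\be/b^2$, so that $\omega=\be^th_\omega$. By (\ref{e:cancel}) with $Y=I$ and by (\ref{e:coercive}),
\[ \Big|\int\omega\psi_j\dd\Big|^2\le C\Big(\int\frac{|\omega_\zb|^2}{a^2}\dd+2|\Lambda h_\omega|^2\Big). \]
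So $\int\omega\psi_j\dd$ is a bounded linear function of the pair $(\omega_\zb,\Lambda h_\omega)$. The Hahn--Banach and Riesz theorems give a vector $c_j\in\CC^{2\iota}$ and a measurable section $u_j$ of $L_2$ such that
\[ \int\omega\psi_j\dd=-\int\omega_\zb\,u_j\dd+c_j\cdot\Lambda h_\omega\quad\text{for all }\omega, \]
and
\[ \int\|u_j\|^2d\mu=2\int|u_j|^2a^2\dd<\infty. \]

The vectors $t\in\CC^n$ with $\sum t_jc_j=0$ form a space of dimension at least $n-2\iota$. For such $t$ we have $(\sum t_ju_j)_\zb=\sum t_j\psi_j$ in the sense of distributions. By Weyl's lemma, $u=\sum t_j(\eta_j\sigma_j-u_j)$ is holomorphic away from the points $p_j$, and $u-t_j\sigma_j$ is holomorphic near $p_j$. In particular the map $t\mapsto u$ is injective.
\end{proof}

\subsection{The Gauss map on an annular end}

\begin{prop}\label{p:annular}
Every annular end is conformally a punctured disc, and the Gauss map extends holomorphically over the puncture. The end is unbounded and has finite total curvature.
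\end{prop}
\begin{proof}
Lemma~\ref{l:sections} with $n=2\iota+1$ gives nonzero meromorphic sections $v$ of $L_1$ and $u$ of $L_2$, which are holomorphic and square integrable outside a compact set. Choose a closed neighborhood $E$ of the end which misses this set and is conformally $\{\varrho<|z|\le1\}$, with $\varrho\ge0$. The holomorphic $1$-form $\theta=uv\,dz$ on $E$ is not identically zero, and
\[ \int_E|\theta|\,d\mu=\int_E\|u\|\|v\|\,d\mu<\infty. \]

Suppose that $\varrho>0$. Then $z^k$ is bounded on $E$ for every $k\in\mathbb Z$. As in Gaffney's version of Stokes' theorem~\cite{Ga}, for large $R$ we have
\[ \Big|\int_{|z|=1}z^k\theta\Big|=\Big|\int_Ed\chi_R\wedge z^k\theta\Big|\le\frac{C_k}{R}\int_E|\theta|\,d\mu . \]
Letting $R\to\infty$, we find that all Laurent coefficients of $\theta$ vanish. This is a contradiction, so $\varrho=0$.

The form $u\al\,dz$ is a $\CC^2$-valued holomorphic $1$-form on the punctured disc. It is not identically zero, and $\int_E|u|^2a^2\dd<\infty$. It therefore extends holomorphically over the puncture, and so does $[\al]=[u\al]$. The same argument applied to $v\be\,dz$ extends $[\be]$. By (\ref{e:A}), the total curvature of $E$ is a constant multiple of the sum of the areas of these two maps, and hence is finite.

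Finally, if $F$ were bounded near the puncture, it would extend smoothly as a harmonic map. This would contradict completeness.
\end{proof}

\subsection{Zeros of multipliers}

We say that a multiplier has \emph{linear growth} if $|Y|\le C(1+r)$ for some constant $C$. The following proposition is the main step.

\begin{prop}\label{p:zeros}
\leavevmode
\begin{enumerate}
\item A multiplier of linear growth which is exact everywhere and is not identically zero has at most $4\iota$ zeros.
\item Let $K\subset\Si$ be compact with nonempty interior, and let $U\supset K$ be open and relatively compact. There is $\ep=\ep(F,K,U)>0$ with the following property. If a multiplier $Y$ of linear growth is exact outside $K$ and satisfies $\|Y-I\|_{C^1(U)}\le\ep$, then it has at most $4\iota$ zeros.
\end{enumerate}
\end{prop}
\begin{proof}
We treat the two cases together, taking $K=\emptyset$ in case (1). In case (2) we assume $\ep\le1/2$, so that $Y$ is invertible on $U$. In both cases $Y$ is then exact at each of its zeros.

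Suppose that $Y$ vanishes at distinct points $p_1,\dots,p_n$, where $n=4\iota+1$. Let $V$ be the space of sections of $L_1$ given by Lemma~\ref{l:sections} for these points, so that $\dim V\ge2\iota+1$. For $v\in V$ put
\[ h=v\,Y\bar\be/b^2 . \]
We first check that $h$ is locally Lipschitz. Take a coordinate centered at $p_j$. Since $Y(0)=0$ and $Y_\zb(0)\bar\be(0)=0$, the Taylor expansion of $Y\bar\be/b^2$ has no constant term and no term in $\zb$. Hence $Y\bar\be/b^2=cz+T(z)$, with $|T|=O(|z|^2)$ and $|dT|=O(|z|)$. The quotient of this expression by $z$ is Lipschitz, and $zv$ is holomorphic.

The condition $\Lambda h=0$ consists of $2\iota$ linear equations on $V$. We fix a solution $v\ne0$. For large $R$ we have $\Lambda(\chi_Rh)=0$, and (\ref{e:cancel}) applied to $\chi_Rv$ outside $K$ gives
\[ \E(\chi_Rh)=\int_Ke(h)\dd+\frac14\int_{B_{2R}\setminus B_R}\lambda^2|d\chi_R|^2\|v\|^2d\mu . \]
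By linear growth, $\lambda|d\chi_R|$ is bounded independently of $R\ge1$. Since $v$ is square integrable at infinity, it follows that
\begin{equation}\label{e:limit}
\lim_{R\to\infty}\E(\chi_Rh)=\int_Ke(h)\dd .
\end{equation}

In case (1) the limit is zero, so (\ref{e:coercive}) shows that $h=0$ on $\Si\setminus\Z$. Then $v$ vanishes on the nonempty open set $\{Y\ne0\}\setminus\Z$. Hence $v\equiv0$, a contradiction.

In case (2), $v$ is holomorphic on $U$. Put $M=\sup_K\|v\|$. In the rest of the proof, constants depend only on $F$, $K$ and $U$. By (\ref{e:error}), the limit (\ref{e:limit}) is at most $C\ep M^2$.

Cover $K$ by finitely many discs $D'$, each relatively compact in a coordinate disc $D\Subset U$ on which $\al$ and $\be$ have been chosen. Since $\Z$ is discrete, we can do this so that each $D$ carries a compactly supported cutoff function $\eta$, equal to $1$ near $\overline{D'}$, with $d\eta$ supported away from $\Z$. On $U$ we have $v=\be^tY^{-1}h$. So for $w\in D'$ the Cauchy--Pompeiu formula reads
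\[ v(w)=-\frac1\pi\int_D\frac{\eta_\zb}{z-w}\,\be^tY^{-1}h\dd . \]
The densities $\eta_\zb(z-w)^{-1}\be^tY^{-1}\dd$ are supported in a fixed compact subset of $\Si\setminus\Z$. They are bounded in $C^1$, uniformly in $w$ and $Y$. Applying (\ref{e:coercive}) to $\chi_Rh$ and letting $R\to\infty$, we obtain
\[ M\le C\ep^{1/2}M . \]
If $C\ep^{1/2}<1$, then $v$ vanishes on $K$ and hence on $\Si$. This is again a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:ends}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:ends}]
(i) Suppose that there are $n$ distinct unbounded ends. Then there are a compact set $K_0$ and distinct components $\Omega_1,\dots,\Omega_n$ of $\Si\setminus K_0$ on each of which $F$ is unbounded. Choose a smooth real function $\eta$ which vanishes near $K_0$ and equals $1$ outside a larger compact set $K$ with nonempty interior. Fix a relatively compact open set $U\supset K$, and let $\ep$ be given by Proposition~\ref{p:zeros}(2).

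Choose points $p_j\in\Omega_j\setminus U$ with $F(p_j)\ne0$, and define
\[ Y=\begin{cases} I-\eta\,F(p_j)^{-1}F&\text{on }\Omega_j,\quad 1\le j\le n,\\ I&\text{elsewhere.}\end{cases} \]
This is a smooth map into $\mathbb H$, so it is a multiplier. It has linear growth, it is exact outside $K$, and it vanishes at every $p_j$. Moreover
\[ \|Y-I\|_{C^1(U)}\le\frac{C}{\min_j|F(p_j)|}, \]
where $C$ does not depend on the points $p_j$. Since $F$ is unbounded on each $\Omega_j$, we can choose the points so that the right side is at most $\ep$. Proposition~\ref{p:zeros}(2) then gives $n\le4\iota$.

(ii) This is contained in Proposition~\ref{p:annular}.

(iii) We count holomorphic sections by the Riemann--Roch theorem, a standard way to bound the index (see for example~\cite{MW}). By Chern--Osserman~\cite{CO}, $\Si$ is a compact Riemann surface $\bar\Si$ of some genus $g$ with $n$ points removed. The form $F_z\,dz$ is meromorphic on $\bar\Si$, with a pole of order $m_j+1$ at the $j$-th point. The Gauss map and the Hermitian bundles $L_1,L_2$ thus extend to $\bar\Si$, and (\ref{e:Fz}) gives
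\[ \deg L_1+\deg L_2=2g-2+\sum_j(m_j+1). \]
By the Riemann--Roch theorem,
\begin{equation}\label{e:RR}
\dim H^0(\bar\Si,L_1)+\dim H^0(\bar\Si,L_2)\ge\sum_j(m_j+1).
\end{equation}

Let $v\in H^0(\bar\Si,L_1)$ and $h=v\bar\be/b^2$, and suppose that $\Lambda h=0$. Take logarithmic cutoff functions $\zeta_k$ which vanish near the punctures, equal $1$ on an exhaustion of $\Si$, and satisfy $\int|d\zeta_k|^2d\mu\to0$. Since $\|v\|$ is bounded, (\ref{e:cancel}) gives $\E(\zeta_kh)\to0$. Then (\ref{e:coercive}) gives $v=0$. Hence $\dim H^0(\bar\Si,L_1)\le2\iota$, and the same holds for $L_2$. Together with (\ref{e:RR}), this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A holomorphic immersion has index zero by Wirtinger's inequality. A complete oriented minimal surface of finite total curvature has finite index by~\cite{Na}. Conversely, assume that $F$ has finite index $\iota$ and is not holomorphic. By Proposition~\ref{p:annular} it is enough to show that $\Si$ has finite topology.

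Assume (a). By Theorem~\ref{t:ends}(i), the space of ends is countable. It is also compact and metrizable, so its isolated points are dense by Baire's theorem. Since the genus is finite, every isolated end is annular~\cite{Ri}, and hence unbounded by Proposition~\ref{p:annular}. So there are at most $4\iota$ isolated ends. A finite dense subset of a metric space is the whole space, and therefore $\Si$ has finite topology.

Assume (b). Then $F_z\,dz$ has no periods, so
\[ X=\int F_z\,dz:\Si\to M_2(\CC)=\CC^4 \]
is a holomorphic immersion. Its induced metric is half that of $F$, so it is complete and $|X|\le C(1+r)$. For each complex affine function $\phi$ on $\CC^4$, the map $Y=\phi(X)I$ is an exact multiplier of linear growth. By Proposition~\ref{p:zeros}(1), every affine hyperplane which does not contain $X(\Si)$ has at most $4\iota$ preimage points. By Crofton's formula, the Fubini--Study area of $X:\Si\to\CC^4\subset\CP^4$ is a constant multiple of the average number of preimage points of a hyperplane. This area is therefore finite.

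We claim that $X$ is proper. If not, completeness gives infinitely many disjoint unit geodesic balls, in the metric induced by $X$, whose images lie in a bounded subset of $\CC^4$. Each has area at least $\pi$ by the monotonicity formula. On a bounded set the Euclidean and Fubini--Study metrics are comparable, so the Fubini--Study area would be infinite. This proves the claim.

It follows that $X(\Si)$ is a closed irreducible analytic curve in $\CC^4$ of finite Fubini--Study area. By Bishop's extension theorem~\cite{Bi} its closure in $\CP^4$ is analytic, and by Chow's theorem it is algebraic. The normalization of $X(\Si)$ is thus a compact Riemann surface with finitely many points removed. The lift of $X$ to this normalization is proper, and it is a local biholomorphism because $X$ is an immersion. So it is a finite covering, and $\Si$ has finite topology.
\end{proof}

\begin{thebibliography}{99}

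\bibitem{Bi} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964), 289--304.

\bibitem{CKM} D. R. Cheng, S. Karigiannis and J. Madnick, \emph{Holomorphicity of parabolic stable minimal surfaces of high codimension}, arXiv:2509.22155.

\bibitem{CO} S. S. Chern and R. Osserman, \emph{Complete minimal surfaces in euclidean $n$-space}, J. Analyse Math. 19 (1967), 15--34.

\bibitem{ChM} O. Chodosh and D. Maximo, \emph{On the topology and index of minimal surfaces II}, J. Differential Geom. 123 (2023), 431--459.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031.

\bibitem{EM} N. Ejiri and M. Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. 1 (2008), 223--239.

\bibitem{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. 82 (1985), 121--132.

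\bibitem{FS} A. Fraser and R. Schoen, \emph{Stability and largeness properties of minimal surfaces in higher codimension}, arXiv:2303.07423.

\bibitem{Ga} M. P. Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. 60 (1954), 140--145.

\bibitem{Gu} R. Gulliver, \emph{Index and total curvature of complete minimal surfaces}, Proc. Sympos. Pure Math. 44 (1986), 207--211.

\bibitem{GL} R. Gulliver and H. B. Lawson, \emph{The structure of stable minimal hypersurfaces near a singularity}, Proc. Sympos. Pure Math. 44 (1986), 213--237.

\bibitem{HO} D. Hoffman and R. Osserman, \emph{The geometry of the generalized Gauss map}, Mem. Amer. Math. Soc. 236 (1980).

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{LWa} C. Li and Y. Wang, \emph{Holomorphicity and sharp systolic estimates for stable minimal surfaces}, arXiv:2611.41897.

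\bibitem{LiM} M. Li, \emph{On complete stable minimal surfaces in 4-manifolds with positive isotropic curvature}, arXiv:1011.1719.

\bibitem{LW} P. Li and J. Wang, \emph{Minimal hypersurfaces with finite index}, Math. Res. Lett. 9 (2002), 95--103.

\bibitem{Mi} M. J. Micallef, \emph{Stable minimal surfaces in Euclidean space}, J. Differential Geom. 19 (1984), 57--84.

\bibitem{MW} M. J. Micallef and J. G. Wolfson, \emph{The second variation of area of minimal surfaces in four-manifolds}, Math. Ann. 295 (1993), 245--267.

\bibitem{Na} S. Nayatani, \emph{On the Morse index of complete minimal surfaces in Euclidean space}, Osaka J. Math. 27 (1990), 441--451.

\bibitem{PP} F. Pedit and U. Pinkall, \emph{Quaternionic analysis on Riemann surfaces and differential geometry}, Doc. Math., Extra Vol. ICM II (1998), 389--400.

\bibitem{Ri} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.

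\bibitem{ST} N. Sagman and T.-R. Thalmaier, \emph{Holomorphicity of stable minimal surfaces of low genus}, arXiv:2605.04399.

\bibitem{So} C. Song, \emph{Gauss map of the skew mean curvature flow}, Proc. Amer. Math. Soc. 145 (2017), 4963--4970.

\end{thebibliography}

\end{document}
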